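\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{\bf Periodic Bursts without Delay in inhibitory\\ Integrate-and-Fire Networks with activity-dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the noisy leaky integrate-and-fire equation in its complete form, in which the firing rate $N$ enters both the drift, through $bN$, and the diffusion, through $a_0+a_1N$. For $a_1=0$ and no delay, inhibitory networks are known to relax to their steady state. We show that the complete model behaves differently. Its solutions can be continued uniquely through blow-up, as limits of vanishing synaptic delay. Every inhibitory network with sufficiently many synapses then has an exponentially attracting periodic solution, which emits almost all its spikes in one synchronous burst per period. Each solution either converges to this cycle or eventually has very low activity, and any fixed initial density is attracted to the cycle once the network is connected enough. We compute the period and the burst size, show that the cycle persists for small delays, and prove that large bursts disappear at the asymptotically sharp threshold $a_0b^2=2a_1^2\log(a_1/a_0)$.
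\end{abstract}

\section{Introduction}

A neuron in a large network receives a great number of small synaptic inputs. The mean-field theory of Amit, Brunel and Hakim \cite{AB,BH,Br} replaces their sum by a Gaussian current with the same first two moments. Suppose that each neuron has $C_E$ excitatory and $C_I$ inhibitory synapses, of strengths $J_E$ and $J_I$, and that the network fires at rate $N(t)$. Per unit time, the recurrent input then has mean $bN$ and variance $2a_1N$, where
$$
b=C_EJ_E-C_IJ_I,\qquad 2a_1=C_EJ_E^2+C_IJ_I^2 .
$$
External sources add a constant variance $2a_0>0$ and a constant mean, which we absorb in the origin of voltages. A neuron fires when its voltage reaches $V_F\in\R$, and restarts from $V_R=V_F-L$ with $L>0$. The density of voltages solves
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\p_tp+\p_v\big[(-v+bN)p\big]-(a_0+a_1N)\,\p_v^2p=N\,\delta_{v=V_R},\qquad v<V_F,\\
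&p(V_F,t)=0,\qquad N(t)=-(a_0+a_1N(t))\,\p_vp(V_F,t),\qquad p(\cdot,0)=p_I .
\end{aligned}\right.
\end{equation}
The network is called inhibitory if $b<0$. In the model with synaptic delay $d>0$, the coefficients $bN$ and $a_0+a_1N$ are evaluated at time $t-d$.

Most of the mathematical theory, surveyed in \cite{CR}, concerns the simplification $a_1=0$. In that case solutions can blow up if $b>0$ \cite{CCP}. Carrillo, Gonz\'alez, Gualdani and Schonbek \cite{CGGS} constructed classical solutions by a reduction to a Stefan problem, and proved that they are global if $b\le0$. After results for weak coupling \cite{CPSS} and near equilibrium \cite{CCR}, Bhattacharya \cite{Bh} has recently proved that, for every $b<0$, solutions with smooth compactly supported data converge exponentially to the steady state. Oscillations in inhibitory networks have accordingly been sought in the delayed equation \cite{BH,IRSS,RS}.

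Much less is known for $a_1>0$. Classical solutions can then blow up for every $b$ \cite{CPSS}. Dou and Zhou \cite{DZ} continued them by dilating time. A different continuation, in which no spike is lost during a blow-up, was developed by Taillefumier and collaborators \cite{TW,ST,PT} for excitatory networks with a refractory period and without leak; solutions with infinitely many blow-ups are constructed in that setting in \cite{ST}. To our knowledge, the long-time behavior of strongly connected inhibitory networks with $a_1>0$ has not been determined under either continuation. This is the subject of the present paper.

Rescaling the voltage by $\sqrt{a_0}$, we assume from now on that
$$
a_0=1,\qquad a_1=A>0,\qquad b=-\beta A .
$$
In the original variables $A=a_1/a_0$ and $\beta=-b\sqrt{a_0}/a_1$. Increasing the number of synapses, with their strengths, their proportions and the external input fixed, means letting $A\to\infty$ with $\beta$ fixed.

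We call $p_I$ \emph{admissible} if it is a bounded probability density on $(-\infty,V_F)$ that tends to zero at $V_F$. We use the continuation of \cite{TW,PT}, recalled in Definition \ref{def:phys}. A \emph{physical solution} consists of densities $p(t)$ and a nondecreasing function $\NN(t)$, the number of spikes per neuron up to time $t$. It equals $\int_0^tN$ before the first blow-up, and it jumps at synchronous bursts. The following preliminary result shows that the delayed model selects this continuation.

\begin{thm}\label{thm:wp}
Let $A>0$, $\beta\in\R$, and let $p_I$ be admissible. Then \eqref{eq:main} has a unique physical solution. It coincides with any classical solution as long as the latter exists, and it is the limit of the solutions with delay $d$ as $d\to0$. It is global in time if $b<L$.
\end{thm}

To state the main result, let $\mathcal W_1$ be the Wasserstein distance and put
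$$
\kappa=\sqrt{2\log A},\qquad \Xi=e^{(\kappa-\beta)^2/2}.
$$

\begin{thm}\label{thm:main}
Fix $V_R<V_F$, $\beta_0>0$ and $0<\vartheta<1$. There are $A_0$ and $C_0$ such that the following holds whenever $A\ge A_0$ and $\beta_0\le\beta\le\vartheta\kappa$.
\begin{enumerate}
\item[i)] There is a periodic physical solution $(p_*,\NN_*)$. In each period, all its spikes but at most $1/A$ per neuron are emitted at a single instant. The size $n$ of this jump of $\NN_*$ and the period $T$ satisfy
\begin{equation}\label{eq:asym}
n=\frac{\Xi}{A\,(1-e^{-\beta L})}\;e^{O(\beta\kappa^{-1/2})},\qquad T=\log\frac{\beta An}{\kappa}+O(\kappa^{-1}).
\end{equation}
\item[ii)] Let $p_I$ be admissible with finite first moment. Then either
\begin{equation}\label{eq:quiet}
\limsup_{t\to\infty}\,\big(\NN(t+1)-\NN(t)\big)\le\frac{(\log A)^8}{A},
\end{equation}
or the solution is attracted to the cycle with an asymptotic phase: there are times $t_j$ and constants $t_\infty$, $C'$ with
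\begin{equation}\label{eq:attr}
|t_j-jT-t_\infty|+\mathcal W_1\big(p(t_j),p_*(0)\big)\le C'\,\Xi^{-j/2}\qquad\mbox{for all } j\geq0 .
\end{equation}
\item[iii)] Among these data, the attracted ones form a $\mathcal W_1$-open set. It contains every $p_I$ such that
\begin{equation}\label{eq:basin}
A\int e^{-C_0(1+\beta)(1+(V_F-v)^2)}p_I\,dv\ \ge\ (\log A)^8\Big(1+\int|v|\,p_I\,dv\Big)^2 .
\end{equation}
In particular it contains any fixed $p_I$ once $A$ is large enough.
\item[iv)] For every sufficiently small $d>0$, the equation with delay $d$ has a periodic solution with bounded firing rate. As $d\to0$, these solutions converge to $(p_*,\NN_*)$ and their periods converge to $T$.
\end{enumerate}
\end{thm}

The restriction $\vartheta<1$ cannot be removed.

\begin{thm}\label{thm:sharp}
Fix $V_R<V_F$. There are $A_0,c,C>0$ such that, if $A\ge A_0$ and $\beta\ge\kappa$, every physical solution with admissible datum satisfies
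$$
\frac{c\,\kappa}{\beta A}\le\limsup_{t\to\infty}\,\big(\NN(t+1)-\NN(t)\big)\le\frac{C\beta^2\kappa^2}{A}.
$$
\end{thm}

Thus, for a fixed datum with finite first moment and $\beta=\vartheta\kappa$ with any $\vartheta>0$, this upper limit equals $A^{(1-\vartheta)_+^2-1+o(1)}$. Large bursts disappear at $\beta=\kappa$, that is, at $a_0b^2=2a_1^2\log(a_1/a_0)$.

For fixed $\beta>0$, Theorem \ref{thm:main} applies to every network with enough synapses, whatever its external input. The period is about $\log A$ membrane time constants, and only a fraction of order $e^{-\beta\kappa}$ of the neurons takes part in each burst. By part iv), the rhythm exists for the delayed equation, where no continuation rule is needed, and its period is not set by the delay. Slow oscillations in inhibition-dominated networks were predicted by Brunel \cite{Br} from linear stability and simulations; the theorem gives a rigorous mechanism for such a rhythm. We do not determine the behavior of the solutions that satisfy \eqref{eq:quiet}, which include the steady states, and we make no claim about the continuation of \cite{DZ}.

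The mechanism is as follows. After a long silence the density is almost a standard Gaussian drifting towards the threshold. Firing starts to matter when the distance is about $\kappa$, and there the Gaussian has logarithmic slope $\kappa$. Recurrent input amplifies this tail at rate $\kappa^2$ through the diffusion, and damps it at rate $\beta\kappa$ through the drift. If $\beta<\kappa$ an avalanche follows. It pushes the population to a distance of order $\beta\Xi$ from the threshold. On the way back, the leak erases almost all memory of the previous cycle, so that the return map is a strong contraction.

Section 2 rewrites the problem in dilated time and gives a min-max formula for the number of spikes. Section 3 proves Theorem \ref{thm:wp}. Section 4 constructs the return map and shows that it contracts. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section 5.

\section{Relation to the Stefan problem}

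Let $(p,N)$ be a classical solution. As in \cite{DZ,TW}, we measure time by the accumulated noise, $\tau=t+A\int_0^tN$. Write $t=\theta(\tau)$ and $\ell=\tau-\theta$. Then $u(v,\tau)=p(v,\theta(\tau))$ solves
\begin{equation}\label{eq:lin}
\p_\tau u-\p_v\big[(v\theta'+\beta\ell')u\big]-\p_v^2u=M\delta_{v=V_R},\qquad u(V_F,\tau)=0,\qquad M=-\p_vu(V_F,\tau).
\end{equation}
For prescribed $\theta$ this problem is linear. We consider it for any \emph{clock}, meaning a Lipschitz function $\theta$ on $[0,\infty)$ with $\theta(0)=0$ and $0\le\theta'\le1$. Its solution is the law of the voltage
$$
dV=-V\,d\theta-\beta\,d\ell+\sqrt2\,dB-L\,dK .
$$
Here $B$ is a Brownian motion independent of $V_0<V_F$, and $K_\tau$ counts the times $S_1<S_2<\cdots$ up to $\tau$ at which $V$ reaches $V_F$. We set
$$
\Lambda(\tau)=\E K_\tau,\qquad M=\Lambda',\qquad F(v)=\PP(V_0\ge v).
$$
A classical solution of \eqref{eq:lin} agrees with this law. Indeed, it is the sum of the absorbed evolutions of $p_I$ and of the source, so its cumulative flux solves the same renewal equation as $\Lambda$.

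We now apply the change of variables of \cite{CGGS}. Put
\begin{gather*}
W(\tau)=\sqrt2\int_0^\tau e^{\theta}dB,\qquad \sigma(\tau)=2\int_0^\tau e^{2\theta}ds,\\
h(\tau)=\beta\int_0^\tau e^\theta d\ell=\beta\int_0^\tau e^\theta ds-\beta(e^{\theta(\tau)}-1),\qquad z=V_Fe^\theta+h .
\end{gather*}
Then
\begin{equation}\label{eq:V}
e^{\theta(\tau)}V_\tau=V_0+W(\tau)-h(\tau)-L\int_0^\tau e^\theta dK .
\end{equation}
The process $W$ is a standard Brownian motion run at time $\sigma$, and $z$ is the free boundary of the Stefan problem. As a function of $\sigma$, it is Lipschitz with constant $\lambda:=|V_F|+|\beta|$. By the Markov property, all formulas can be restarted at any time $\tau_0$, with the clock $\theta(\tau_0+\cdot)-\theta(\tau_0)$.

\begin{lemma}\label{lem:minmax}
For $k\ge1$ let
$$
\Psi_k(\tau)=\min_{0\le s_1\le\dots\le s_k\le\tau}\ \max_{j\le k}\Big\{z(s_j)-W(s_j)+L\sum_{i<j}e^{\theta(s_i)}\Big\}.
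$$
Then $K_\tau\ge k$ if and only if $V_0\ge\Psi_k(\tau)$. Consequently
\begin{equation}\label{eq:Lambda}
\Lambda(\tau)=\sum_{k\ge1}\E\,F(\Psi_k(\tau)).
\end{equation}
For two clocks $\theta,\tilde\theta$ and the same Brownian motion,
\begin{equation}\label{eq:dPsi}
|\Psi_k(\tau)-\tilde\Psi_k(\tau)|\le\sup_{[0,\tau]}|z-\tilde z|+\sup_{[0,\tau]}|W-\tilde W|+kL\sup_{[0,\tau]}|e^\theta-e^{\tilde\theta}| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:V}, $S_j$ is the first $s\ge S_{j-1}$ with $V_0\ge z(s)-W(s)+L\sum_{i<j}e^{\theta(S_i)}$, where $S_0=0$. If $K_\tau\ge k$, choose $s_j=S_j$. Conversely, suppose that $V_0$ dominates the maximum for some $s_1\le\dots\le s_k\le\tau$. If $S_i\le s_i$ for all $i<j$, then $s_j$ satisfies the condition defining $S_j$, because $\theta$ is nondecreasing. By induction $S_k\le s_k\le\tau$. The two formulas follow at once.
\end{proof}

Since $\Psi_k\ge\Psi_1+(k-1)L$, only the terms $k\le\nu(\tau)$ contribute to \eqref{eq:Lambda}, where
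\begin{equation}\label{eq:nu}
\nu(\tau):=\#\{k:\Psi_k(\tau)\le V_F\}\le1+L^{-1}\sup_{[0,\tau]}(V_F-z+W).
\end{equation}
This variable depends only on $B$, has Gaussian tails, and dominates $K_\tau$.

The next lemma collects the a priori estimates. We write $G_\sigma$ for the centered Gaussian density of variance $\sigma$, and $\Phi$ for the upper tail of the standard normal law.

\begin{lemma}\label{lem:apriori}
The following hold for every clock and every initial law, with $c,C>0$ depending only on $V_F$ and $V_R$.
\begin{enumerate}
\item[i)] The first spike time $S_1$ has a density $f$, and
\begin{equation}\label{eq:line}
f(\tau)\le\sigma'(\tau)\;\E\Big[\Big(\frac{z(\tau)-V_0}{\sigma(\tau)}+\lambda\Big)G_{\sigma(\tau)}(z(\tau)-V_0)\Big],
\end{equation}
where the factor in parentheses is positive.
\item[ii)] $\Lambda$ is locally Lipschitz on $(0,\infty)$, and for $\tau_0<\tau\le\tau_0+1$,
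$$
M(\tau)+\sup_{0<V_F-v<L/2}\frac{u(v,\tau)}{V_F-v}\le\frac{Ce^{C\beta^2}}{(\tau-\tau_0)^{3/2}}\;\E\,e^{-c(V_F-V_{\tau_0})^2}.
$$
\item[iii)] Let $\mathcal G_{s,\tau}(x,\cdot)$ be the Gaussian density with mean $e^{-\theta(\tau)}(e^{\theta(s)}x+h(s)-h(\tau))$ and variance $e^{-2\theta(\tau)}(\sigma(\tau)-\sigma(s))\ge1-e^{-2(\tau-s)}$. On the whole real line,
\begin{equation}\label{eq:duhamel}
u(\cdot,\tau)=\E\,\mathcal G_{\tau_0,\tau}(V_{\tau_0},\cdot)+\int_{\tau_0}^\tau\big[\mathcal G_{s,\tau}(V_R,\cdot)-\mathcal G_{s,\tau}(V_F,\cdot)\big]\,d\Lambda(s).
\end{equation}
Moreover $u(\cdot,\tau)$ is admissible for every $\tau>0$.
\item[iv)] If $\beta\ge\beta_0>0$, then $\Lambda(\tau)-\Lambda(\tau_0)\le C(1+\theta(\tau)-\theta(\tau_0))$, with $C$ depending also on $\beta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it i)} We use the classical comparison with a straight boundary, see \cite{Le}. Condition on $V_0$ and use $\sigma$ as time. The line of slope $-\lambda$ through $(\sigma(\tau),z(\tau))$ lies above the free boundary before this point and below it afterwards. A path whose first passage through the boundary occurs in $(\sigma(\tau),\sigma(\tau)+\delta]$ therefore has its first passage through the line in the same interval. The Bachelier--L\'evy density of the latter time gives \eqref{eq:line}.

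{\it ii)} Consider a neuron started at time $0$ at distance $\xi$ from $V_F$, and let $\tau\le1$. Its density before the first spike is at most that of the process killed at the same line. The latter is the free density times $1-e^{-2\xi_0\xi_1/\sigma}\le2\xi_0\xi_1/\sigma$, where $\xi_0\le\xi+2\lambda\sigma$ and $\xi_1=e^\theta(V_F-v)$ are the initial and final distances to the line. Now $2\tau\le\sigma\le2e^2\tau$ and $|z-V_F|\le\lambda\sigma$. Hence both $f(\tau)$ and this density divided by $V_F-v<L/2$ are at most
$$
Ce^{C\beta^2}(\xi+\tau)\,\tau^{-3/2}e^{-c(\xi-L/2)_+^2/\tau}.
$$
This is bounded by $Ce^{C\beta^2}\tau^{-3/2}e^{-c\xi^2}$ in general, and by $Ce^{C\beta^2}$ when $\xi=L$. Decompose $M(\tau)$ and $u(\cdot,\tau)$ according to the last spike in $(\tau_0,\tau)$, if there is one. The claim then holds up to an additional term $Ce^{C\beta^2}(\Lambda(\tau)-\Lambda(\tau_0))$. By the reflection principle, a spike occurs in $(\tau_0,\tau]$ with probability at most $Ce^{C\beta^2}\E e^{-c(V_F-V_{\tau_0})^2}$. By \eqref{eq:nu}, it is followed on average by at most $C(1+|\beta|)$ others. This bounds the additional term.

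{\it iii)} Formula \eqref{eq:duhamel} is It\^o's formula for solutions of the backward equation on $\R$. For $\tau_0>0$ the flux $M$ is bounded, so the right-hand side is bounded and continuous on $\R$. It vanishes for $v>V_F$, hence also at $V_F$.

{\it iv)} For $\zeta>0$, It\^o's formula gives
\begin{equation}\label{eq:ito}
(e^{\zeta V_F}-e^{\zeta V_R})\,d\Lambda+d\,\E e^{\zeta V}=\E\big[\zeta(\zeta-V)e^{\zeta V}\big]d\theta+\zeta(\zeta-\beta)\,\E\big[e^{\zeta V}\big]d\ell .
\end{equation}
Take $\zeta=\beta_0$, and use $e^{\zeta V}\le e^{\zeta V_F}$ and $\zeta(\zeta-V)e^{\zeta V}\le e^{\zeta^2}$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\theta_j\to\theta$ locally uniformly, and let the initial laws converge weakly to a law with a density. Then $\Lambda_j\to\Lambda$ locally uniformly, and $u_j(\cdot,\tau_j)\to u(\cdot,\tau)$ weakly whenever $\tau_j\to\tau>0$.
\end{lemma}

\begin{proof}
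The tails $F_j$ converge uniformly to the continuous function $F$. By \eqref{eq:dPsi} and Doob's inequality, each $\Psi_k$ converges in probability, locally uniformly in $\tau$. Now use \eqref{eq:Lambda} and \eqref{eq:nu}. The second claim follows by testing \eqref{eq:duhamel}, with $\tau_0=0$, against a bounded continuous function.
\end{proof}

For a classical solution we have $\theta=\tau-A\Lambda$. The right-hand side may cease to increase, and it is then replaced by its running maximum, as in \cite{TW,PT}.

\begin{defi}\label{def:phys}
A physical solution is given by a clock such that
\begin{equation}\label{eq:phys}
\theta(\tau)=\max_{0\le s\le\tau}\big(s-A\Lambda(s)\big)\qquad\mbox{for all }\tau\geq0 .
\end{equation}
For $t<\theta(\infty)$ we set $\tau(t)=\sup\{\tau:\theta(\tau)\le t\}$, $p(t)=u(\cdot,\tau(t))$ and $\NN(t)=\Lambda(\tau(t))$.
\end{defi}

Put $Q=A\Lambda-\ell$. Condition \eqref{eq:phys} says that $Q\ge0$ and that $\theta$ increases only when $Q=0$. One can think of $Q/A$ as a queue of spikes that have been emitted but not yet felt: physical time stops until the queue is empty. This is the counterpart of the jump condition of \cite{DIRT} for $a_1=0$. We have $Q(\tau(t))=0$, so $\tau(t)=t+A\NN(t)$, and the solution restarted at $\tau(t)$ is again a physical solution.

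\section{Global existence and uniqueness}

In this section we prove Theorem \ref{thm:wp}. A classical solution satisfies \eqref{eq:phys} on its interval of existence, so the statement about classical solutions will follow from uniqueness.

\subsection{The vanishing delay limit}

Let $N\ge0$ be prescribed and bounded on $[-d,0]$. In dilated time, the delayed problem is \eqref{eq:lin} with the clock $\theta_d$ inverse to $\tau_d$, where
\begin{equation}\label{eq:delay}
\tau_d(t)=t+A\int_{-d}^{t-d}N,\qquad \int_0^tN=\Lambda_d(\tau_d(t)).
\end{equation}
These relations determine $\tau_d$ successively on $[0,d]$, $[d,2d]$, and so on. The delayed problem thus has a unique global solution.

Let $d\to0$, with histories whose integrals $n_d$ tend to zero and with initial laws converging weakly to $p_I$. Along a subsequence $\theta_d\to\theta$, and $\Lambda_d\to\Lambda$ by Lemma \ref{lem:cont}. Given $\tau$, let $\tau_d'=\tau_d((\theta_d(\tau)-d)_+)\le\tau$. By \eqref{eq:delay},
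$$
A\Lambda_d(\tau'_d)\le\tau-\theta_d(\tau)\le A\Lambda_d(\tau'_d)+An_d .
$$
In the limit we get $Q(\tau)\ge0$. If $\theta(s)<\theta(\tau)$ for all $s<\tau$, then $\tau'_d\to\tau$ and $Q(\tau)=0$. These two properties give \eqref{eq:phys}. Hence a physical solution exists.

\subsection{Uniqueness}

Suppose that two physical clocks agree up to some time, and restart at that time. They have the same queue $Q_0\ge0$, and the same admissible density by Lemma \ref{lem:apriori}. We call this density $p_I$ again. Each clock satisfies $\theta(\tau)=\max_{s\le\tau}(s-A\Lambda(s)-Q_0)_+$, so
$$
\Delta(\tau):=\sup_{[0,\tau]}|\theta-\tilde\theta|\le A\sup_{[0,\tau]}|\Lambda-\tilde\Lambda| .
$$
For $s\le\tau\le1$, \eqref{eq:dPsi} gives $\|\Psi_k(s)-\tilde\Psi_k(s)\|_{L^2}\le Ck\Delta(\tau)$. Both $\Psi_k(s)$ and $\tilde\Psi_k(s)$ are at least $V_F+(k-1)L-O_\tau$, where $O_\tau$ has uniformly Gaussian tails and tends to zero as $\tau\to0$. Let $\bar p(v)=\sup_{[v,\infty)}p_I$. By \eqref{eq:Lambda},
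$$
\Delta(\tau)\le CA\,\Delta(\tau)\sum_{k\ge1}k\,\big\|\bar p\big(V_F+(k-1)L-O_\tau\big)\big\|_{L^2}.
$$
The sum tends to zero as $\tau\to0$, because $\bar p$ is bounded, vanishes above $V_F$ and tends to zero at $V_F$. So the clocks agree a little longer, and therefore for all times.

It follows that the whole delayed family converges. By the same compactness argument, the physical clock depends continuously on an admissible datum, for weak convergence. In both limits, the spike counts converge at the continuity points of $\NN$.

\subsection{Return to physical time}

Let $b<L$ and suppose that $\theta(\infty)<\infty$. Given $\iota>0$, restart at a time after which $e^\theta$ grows by a factor at most $1+\iota$. Then \eqref{eq:nu} gives $\limsup A\Lambda(\tau)/\tau\le(1+\iota)b_+/L$, which is less than $1$ for small $\iota$. Hence $\tau-A\Lambda(\tau)\to\infty$, contradicting \eqref{eq:phys}. This completes the proof of Theorem \ref{thm:wp}.

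\section{Study of the return map}

Throughout this section $\beta_0\le\beta\le\vartheta\kappa$ and $A$ is large. The constants $c,C$ and the terms $o(1)$, taken as $A\to\infty$, depend only on $V_F,V_R,\beta_0,\vartheta$. Set
$$
\rho=\log\kappa,\qquad R=\kappa\rho,\qquad \eps=e^{-\kappa^2\rho}.
$$
A quantity is \emph{negligible} if it is $O(e^{-cR^2})$. It remains negligible after multiplication by fixed powers of $A$ and $1/\eps$.

For any clock define
\begin{gather*}
X=e^{-\theta}\int_0^\tau e^\theta d\ell,\qquad Y=e^{-2\theta}\int_0^\tau e^{2\theta}d\ell\le X,\\
m=-Re^{-\theta}-\beta X,\qquad w=e^{-2\theta}(1+\sigma)=1+2Y .
\end{gather*}
Thus $m$ and $w$ are the mean and variance of the voltage in the absence of a threshold, when $V_0$ is normal with mean $-R$ and variance $1$. From \eqref{eq:V} and Lemma \ref{lem:apriori} iv),
\begin{equation}\label{eq:dom}
V_\tau\le|V_F|-\beta X+e^{-\theta}W,\qquad {\rm Var}(e^{-\theta}W)\le w,\qquad e^{-\theta}\int_0^\tau e^\theta d\Lambda\le C .
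\end{equation}
For a physical solution $Q\,d\theta=0$, and an integration by parts gives
\begin{equation}\label{eq:XQ}
X+Q=Ae^{-\theta}\int_0^\tau e^\theta d\Lambda,\qquad Y+Q=Ae^{-2\theta}\int_0^\tau e^{2\theta}d\Lambda .
\end{equation}

We next introduce the set on which the return map acts. Let
$$
\varpi(v)=e^{-(v+R)_+^2/2}+\eps,\qquad \varpi_0(v)=\varpi(v)\min(1,V_F-v),\qquad \|\varphi\|=\|\varphi\|_{L^1(\R)}+\sup_\R\frac{|\varphi|}{\varpi}.
$$
Let $\Phi_{\mu,\omega}(v)=\Phi((v+R-\mu)/\sqrt\omega)$ be the tail of the normal law with mean $-R+\mu$ and variance $\omega$. Treating separately $v+R\le\kappa^{3/2}$ and $v+R>\kappa^{3/2}$, one finds
\begin{equation}\label{eq:gauss}
|\p_v\Phi_{\mu,\omega}|\le\frac\varpi2,\qquad\|\p_\mu\Phi_{\mu,\omega}\|+\|\p_\omega\Phi_{\mu,\omega}\|\le C\kappa^2\qquad\mbox{if }\ \mu\le\kappa^{-4},\ |\omega-1|\le\kappa^{-4}.
\end{equation}
No lower bound on $\mu$ is needed here. Define
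$$
\Sigma=\big\{\mbox{probability densities $p_I$ on }(-\infty,V_F):\ p_I\le\varpi_0,\ \ \|F-\Phi_{0,1}\|\le\kappa^{-3}\big\}.
$$
This set contains a truncated Gaussian, and its elements are admissible. It is convex, weakly compact, and complete for the distance $\|F-\tilde F\|$, which dominates $\mathcal W_1$. We have $\varpi\le CR\,\Phi_{0,1}+\eps$ on $(-\infty,V_F]$, and $\Phi_{0,1}\le\eps$ on $[V_F,\infty)$. Hence every $p_I\in\Sigma$ satisfies
\begin{equation}\label{eq:Sigma}
|F-\Phi_{0,1}|\le\kappa^{-1}\Phi_{0,1}+\eps,\qquad \varpi\le CR\,(F+\eps)\ \mbox{ on }(-\infty,V_F],\qquad\E|V_0+R|\le1 .
\end{equation}

\subsection{The silent phase}

The first lemma concerns the linear problem, with an arbitrary clock and initial law.

\begin{lemma}\label{lem:silent}
Let $1\le\tau_0<\tau_1\le\tau_0+A^2$, and assume that
\begin{equation}\label{eq:H1}
\beta^2X^2\ge R^2w/400\qquad\mbox{on }[\tau_0-1,\tau_1].
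\end{equation}
Then $M$ is negligible on $[\tau_0,\tau_1]$, and so is the probability of the event
$$
\BB=\{V_F+W(\tau)\ge z(\tau)\mbox{ for some }\tau\in[\tau_0,\tau_1]\}.
$$
Let $q=e^{\theta(\tau_0)-\theta(\tau_1)}$. If in addition
\begin{equation}\label{eq:H2}
\alpha:=|m(\tau_1)+R|+|w(\tau_1)-1|+q\sqrt{w(\tau_0)}+e^{-\theta(\tau_1)}\E|V_0+R|\le\kappa^{-6},
\end{equation}
then $u(\cdot,\tau_1)\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:H1}, for each $\tau\in[\tau_0-1,\tau_1]$ we have $V_F-V_\tau\ge R/50$ outside an event of negligible probability. So both terms on the left in Lemma \ref{lem:apriori} ii) are negligible on $[\tau_0,\tau_1]$. On an interval $[s,s+1]$ we have $z-V_F\ge e^{\theta(s)}(\beta X(s)-C)$ and $\sigma\le Ce^{2\theta(s)}w(s)$. The reflection principle and a sum over such intervals show that $\PP(\BB)$ is negligible.

Now apply \eqref{eq:duhamel} between $\tau_0$ and $\tau_1$. The integral term is negligible in the uniform norm, and its tail is negligible in the norm $\|\cdot\|$. The first term has tail $\E\Phi_{\xi,\omega}$, where
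$$
\xi=m(\tau_1)+R+e^{-\theta(\tau_1)}\Big(V_0+R+W(\tau_0)-L\int_0^{\tau_0}e^\theta dK\Big),\qquad\omega=w(\tau_1)-q^2w(\tau_0).
$$
By \eqref{eq:dom}, $\E|\xi|+|\omega-1|\le C\alpha$. Since $V_0<V_F$, we also have $\xi\le4R\alpha\le\kappa^{-4}$ outside an event of negligible probability. Therefore \eqref{eq:gauss} gives $\|\E\Phi_{\xi,\omega}-\Phi_{0,1}\|\le C\kappa^{-4}$.

It also shows that $u(\cdot,\tau_1)\le\varpi/2$ up to a negligible error, and the same representation shows that $u(\cdot,\tau_1)$ is negligible on $[V_F-1,V_F]$. Together with the bound on $u/(V_F-v)$ obtained above, this gives $u(\cdot,\tau_1)\le\varpi_0$.
\end{proof}

The next lemma says that any large enough inhibition, whatever its origin, brings a physical solution into $\Sigma$.

\begin{lemma}\label{lem:relax}
Consider a physical solution and a time $\tau_0\ge1$. Put $\theta_0=\theta(\tau_0)$ and $X_0=X(\tau_0)+Q(\tau_0)$, and assume that
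$$
X(\tau_0)\ge\kappa^3/2,\qquad X_0\ge\kappa^{15},\qquad e^{-\theta_0}\E|V_0+R|\le\sqrt{X_0}.
$$
Define
\begin{equation}\label{eq:tr}
t_r=\log\big(1+\beta e^{\theta_0}X_0/R\big),\qquad \tau_r=\tau(t_r),\qquad\tau_r^+=\tau(t_r+1).
\end{equation}
Then $\tau_r^+\le\tau_0+CA$, and $\beta^2X^2\ge R^2w/200$ on $[\tau_0-1,\tau^+_r]$. On $[\tau_0,\tau_r^+]$, the function $r=A(\Lambda-\Lambda(\tau_0))$ and its derivative are negligible, and
\begin{equation}\label{eq:thetar}
\theta(\tau)=\max\big(\theta_0,\ \tau-A\Lambda(\tau_0)-r(\tau)\big).
\end{equation}
Finally, $\alpha\le\kappa^{-6}/2$ for $\tau_1=\tau_r$, and so $p(t_r)\in\Sigma$.
\end{lemma}

\begin{proof}
Let $[\tau_0,\tau']$ be the largest subinterval of $[\tau_0,\tau_r^+]$ on which $r\le1$. By \eqref{eq:dom} and \eqref{eq:XQ} we have $X_0\le CA$. Hence $\tau'-\tau_0\le t_r+1-\theta_0+Q(\tau_0)+1\le CA$.

Let $\tau\in[\tau_0-1,\tau']$, and suppose first that $\theta(\tau)\le\theta_0$. Since $X'\le1$ always, and $X$ increases while $\theta$ is constant, we have $X(\tau)\ge\kappa^3/2-1$. Then $\beta^2X^2/w\ge\beta_0^2X/3\ge R^2$.

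Suppose now that $\theta(\tau)>\theta_0$, and put $q=e^{\theta_0-\theta(\tau)}$. The queue has been empty at some time between $\tau_0$ and $\tau$, and $e^\theta X$ is nondecreasing. So \eqref{eq:XQ} gives $X\ge qX_0$ and $Y\le q^2X_0+1$. By \eqref{eq:tr}, $\beta qX_0\ge R/(2e)$. Therefore
$$
\frac{\beta^2X^2}{w}\ge\frac{\beta^2q^2X_0^2}{3+2q^2X_0}\ge\min\Big(\frac{R^2}{24e^2},\frac{\beta_0^2X_0}4\Big)\ge\frac{R^2}{200}.
$$
By Lemma \ref{lem:silent}, $r'$ and $r$ are negligible on $[\tau_0,\tau']$. It follows that $\tau'=\tau_r^+$ and that $\tau-A\Lambda$ increases on this interval, which proves \eqref{eq:thetar}.

At $\tau_r$ the queue is empty. By \eqref{eq:XQ} and \eqref{eq:tr},
\begin{equation}\label{eq:mw}
m(\tau_r)+R=-\beta e^{-t_r}\int_{\tau_0}^{\tau_r}e^\theta dr,\qquad w(\tau_r)-1=2e^{-2t_r}\Big(A\int_0^{\tau_0}e^{2\theta}d\Lambda+\int_{\tau_0}^{\tau_r}e^{2\theta}dr\Big).
\end{equation}
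Since $e^{\theta_0-t_r}\le CR/X_0$ and $w(\tau_0)\le3X_0$, we get $\alpha\le CR/\sqrt{X_0}$ up to a negligible term. This is at most $\kappa^{-6}/2$.
\end{proof}

\subsection{The burst}

We now start from $p_I\in\Sigma$. Set
$$
\eta=\kappa^{-3/2},\qquad\tau_b=\kappa^3,\qquad y=\frac{z+R}{\sqrt{1+\sigma}}=\frac{V_F-m}{\sqrt w}.
$$
For any clock we have the two bounds
\begin{equation}\label{eq:twobounds}
\Lambda\ge\tfrac12\Phi(y)-\eps,\qquad f\le Ce^{2\theta}R^2\,(\Phi(y)+\eps).
\end{equation}
The first follows from $\Lambda\ge\E F(z-W)$, from $\E\Phi_{0,1}(z-W)=\Phi(y)$, and from \eqref{eq:Sigma}. For the second, replace $p_I$ by $\varpi_0$ in \eqref{eq:line}. Note that $\sigma^{-1}(z-x)G_\sigma(z-x)=\p_xG_\sigma(z-x)$, and integrate by parts. There is no boundary term, and $|\varpi_0'|+\lambda\varpi_0\le CR\varpi\le CR^2(\Phi_{0,1}+\eps)$ on $(-\infty,V_F)$.

\begin{lemma}\label{lem:burst}
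Consider the physical solution with $p_I\in\Sigma$. The first time $\tau_*$ at which $A\Lambda=\eta$ satisfies $\tau_*+\eta\le\rho$, and $e^{\theta(\tau_*)}=\rho(1+O(\kappa^{-1}))$. The clock is constant on $[\tau_*,\tau_b]$, and
\begin{equation}\label{eq:size}
A\Lambda(\tau_*+\eta/4)\ge\kappa^4,\qquad A\Lambda(\tau_b)=\frac{\Xi}{1-e^{-\beta L}}\;e^{O(\beta\kappa^{-1/2})}.
\end{equation}
Moreover, for $s\le\tau\le\tau_*+\eta$,
\begin{equation}\label{eq:growth}
\Phi(y(s))\le e^{-c\kappa^2(\tau-s)}\,\Phi(y(\tau)),\qquad\Lambda(\tau)\le\kappa\,\Phi(y(\tau))+\kappa^3\eps .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: growth of the tail.} As long as $A\Lambda\le\eta$, we have $X,Y\le\ell\le\eta$, and \eqref{eq:twobounds} forces $y\ge\kappa-1$. Hence $Re^{-\theta}=y\sqrt w-V_F-\beta X\ge\kappa-C$. This bounds $\theta$, and thus $\tau=\theta+\ell$, by $1+\log\rho$. So $\tau_*$ is finite and $\tau_*+\eta\le\rho$.

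On $[0,\tau_*+\eta]$ we still have $\ell\le2\eta$, $w=1+O(\eta)$ and $Re^{-\theta}\ge\kappa-C$. In particular $e^\theta\le2\rho$ and $g:=(V_F-m)/w\ge\kappa-C$. A direct computation gives
\begin{equation}\label{eq:y}
(y^2/2)'=-g\,(g-\beta\ell'-V_F\theta')\le-c\kappa^2,
\end{equation}
where the inequality uses $\beta\le\vartheta\kappa$. Since $e^{y^2/2}\Phi(y)$ decreases in $y$, this proves the first bound in \eqref{eq:growth}. For the second, integrate the bound on $f$ in \eqref{eq:twobounds}, and use $\Lambda(\tau)\le C\rho\,\PP(S_1\le\tau)$, which follows from Lemma \ref{lem:apriori} iv) applied after the first spike.

{\it Step 2: the clock stops.} By \eqref{eq:twobounds} and \eqref{eq:growth}, $\eta/(2\kappa)\le A\Phi(y(\tau_*))\le3\eta$. Thus $y(\tau_*)=\kappa+O(\rho/\kappa)$ and
\begin{equation}\label{eq:dist}
V_F-m(\tau_*)=\kappa+O(\kappa^{-1/2}),
\end{equation}
which gives the value of $e^{\theta(\tau_*)}$. Because $\kappa^2\eta=\kappa^{1/2}$, the same bounds yield
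$$
A\Lambda(\tau_*-\eta/4)\le\eta/4,\qquad A\Lambda(\tau_*+\eta/4)\ge\kappa^4 .
$$
The first inequality implies $\theta(\tau_*)\ge\tau_*-\eta/2$. On the other hand, $s-A\Lambda(s)$ is at most $\tau_*-3\eta/4$ on $[\tau_*,\tau_*+\eta/4]$, and it is negative on $[\tau_*+\eta/4,\tau_b]$. By \eqref{eq:phys}, $\theta$ is constant on $[\tau_*,\tau_b]$.

{\it Step 3: the size of the burst.} Use \eqref{eq:ito} on this interval with $\zeta=\beta$:
$$
(1-e^{-\beta L})\big(\Lambda(\tau_b)-\Lambda(\tau_*)\big)=\E e^{\beta(V_{\tau_*}-V_F)}-\E e^{\beta(V_{\tau_b}-V_F)}.
$$
Since $X(\tau_b)\ge\kappa^3/2$ and $w\le3X$ there, \eqref{eq:dom} shows that the last term is at most $e^{-c\kappa^3}$.

Let $U=e^{-\theta}(V_0+W-h)$, evaluated at $\tau_*$. For $0<\zeta\le2\kappa/\rho$, integrating the first bound of \eqref{eq:Sigma} against $\zeta e^{\zeta(v+R)}$ on $(-\infty,V_F]$ gives $\E e^{\zeta(V_0+R)}=(1+O(\kappa^{-1}))e^{\zeta^2/2}$. With \eqref{eq:dist} we deduce, for $\beta_0\le\zeta\le\kappa$,
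$$
\E e^{\zeta(U-V_F)}=(1+O(\kappa^{-1}))\,e^{\zeta(m-V_F)+\zeta^2w/2}=A^{-1}e^{(\kappa-\zeta)^2/2+O(\zeta\kappa^{-1/2})}.
$$
Finally, $V_{\tau_*}\le U$, with equality outside an event of probability at most $1/A$. By H\"older's inequality with exponent $\kappa/\beta$, that event contributes at most $A^{-1}e^{O(\sqrt\kappa)}$ to $\E e^{\beta(U-V_F)}$. Since $\Xi\ge A^{(1-\vartheta)^2}$, we obtain \eqref{eq:size}.
\end{proof}

Lemma \ref{lem:relax} now applies with $\tau_0=\tau_b$ and $X_0=A\Lambda(\tau_b)+O(\eta)$. It defines the \emph{return map}
$$
P:\Sigma\to\Sigma,\qquad Pp_I=p(t_r),
$$
with the return time
\begin{equation}\label{eq:return}
t_r(p_I)=\log\Big(1+\frac{\beta A}R\int_0^{\tau_b}e^\theta d\Lambda\Big)=\log\frac{\beta A\Lambda(\tau_b)}\kappa+O(\kappa^{-1}).
\end{equation}

\subsection{Contraction}

\begin{prop}\label{prop:contr}
Let $p_I,\tilde p_I\in\Sigma$ and $\delta=\|F-\tilde F\|$. Then $|t_r-\tilde t_r|\le A^{o(1)}\delta$, and the tails of $Pp_I$ and $P\tilde p_I$ are at distance at most $A^{o(1)}\Xi^{-1}\delta$ in the norm $\|\cdot\|$.
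\end{prop}

\begin{proof}
Since $\Sigma$ is convex, we may subdivide the segment between the two data and assume $\delta\le A^{-3}$. We use the same Brownian motion for both solutions and write
$$
\Delta(\tau)=\sup_{[0,\tau]}|\theta-\tilde\theta|,\qquad\Delta_2(\tau)=\|\Delta\|_{L^2(0,\tau)},\qquad W^*=\sup_{[0,\tau]}|W-\tilde W| .
$$
By \eqref{eq:phys}, $\Delta(\tau)\le A\sup_{[0,\tau]}|\Lambda-\tilde\Lambda|$. Each one-sided estimate below also holds with the two solutions exchanged.

\medskip
{\it Step 1: a rough estimate up to $\tau_b$.} If $a\ge0$ and $x\le\tilde x+a$, then by \eqref{eq:Sigma}
\begin{equation}\label{eq:FF}
\tilde F(\tilde x)-F(x)\le(\delta+a)\,\varpi(\tilde x)\,\mathbf 1_{\tilde x\le V_F}\le CR\,(\delta+a)\big(\tilde F(\tilde x)+\eps\mathbf 1_{\tilde x\le V_F}\big).
\end{equation}
Let $\tau\le\tau_b$. Both $e^\theta$ and $e^{\tilde\theta}$ are at most $2\rho$, so $|z-\tilde z|\le C\rho\kappa(1+\tau)\Delta$, and $W-\tilde W$ has variance at most $8\rho^2\Delta_2^2$. Thus $W^*\le3\rho R\Delta_2$ outside an event of negligible probability. By H\"older's inequality and \eqref{eq:nu}, that event contributes a negligible multiple of $\delta+\Delta$ to the expectations below. Combining \eqref{eq:FF} with \eqref{eq:dPsi}, we get for $k_0=1,2$
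\begin{equation}\label{eq:k0}
\sum_{k\ge k_0}\E\big[\tilde F(\tilde\Psi_k)-F(\Psi_k)\big]\le\kappa^C(\delta+\Delta)\big(\E[\tilde K_\tau^2\,;\tilde K_\tau\ge k_0]+\eps\big).
\end{equation}
By Lemma \ref{lem:apriori} iv) and the strong Markov property, $\E[\tilde K_\tau^2;\tilde K_\tau\ge k_0]\le C\rho^2\,\PP(\tilde K_\tau\ge k_0)$. In particular
\begin{equation}\label{eq:rough}
|\Lambda-\tilde\Lambda|\le\kappa^C(\Lambda+\tilde\Lambda+\eps)(\delta+\Delta)\qquad\mbox{on }[0,\tau_b].
\end{equation}

{\it Step 2: the onset of the burst.} Let $\tau'$ be the first time at which $\max(A\Lambda,A\tilde\Lambda)=2\eta$. By \eqref{eq:size}, $\tau'\le\min(\tau_*,\tilde\tau_*)+\eta/4$, so \eqref{eq:growth} applies to both solutions on $[0,\tau']$. By \eqref{eq:twobounds}, the function $J=A(f+\tilde f)$ satisfies
$$
J\le\kappa^{1/2+o(1)}\ \mbox{ on }[0,\tau'],\qquad\int_0^{\tau'}J\le4\eta .
$$
Fix $\tau\le\tau'$. Two spikes before $\tau$ require either a spike before $\tau-1/\kappa$, or a passage from $V_R$ to $V_F$ in time $1/\kappa$. Such a passage has probability at most $e^{-c\kappa}$, since $h$ is nondecreasing. With \eqref{eq:growth} this gives $\PP(\tilde K_\tau\ge2)\le e^{-c\kappa}/A$. By \eqref{eq:k0}, the terms $k\ge2$ contribute at most $(\delta+\Delta)/\kappa$ to $A(\tilde\Lambda-\Lambda)$.

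For $k=1$, put $\tilde x=\max\{\tilde\Psi_1(\tau),\min_{[0,\tau]}(z-\tilde W)\}$. Then $\Psi_1\le\tilde x+W^*$ and $\tilde F(\tilde x)\le\tilde F(\tilde\Psi_1)$. Hence \eqref{eq:FF} gives
$$
A\,\E\big[\tilde F(\tilde x)-F(\Psi_1)\big]\le CR\eta\,(\delta+\rho R\Delta_2)+\frac{\delta+\Delta}\kappa\le\frac\delta2+\frac\Delta8+\kappa^{1+o(1)}\int_0^\tau\Delta,
$$
where we used $\Delta_2^2\le\Delta\int_0^\tau\Delta$ and Young's inequality.

The remaining term $\E[\tilde F(\tilde\Psi_1)-\tilde F(\tilde x)]$ is the probability that $\tilde V_0+\tilde W$ has reached $\tilde z$, but not $z$, by time $\tau$. As in \cite{HLS}, we condition on the time $s$ at which it reaches $\tilde z$. A Brownian motion stays below a line of intercept $a$ and slope $\lambda'\ge0$ during a time $\varsigma$ with probability at most $Ca(\lambda'+\varsigma^{-1/2})$. The curve $z$ is $C\rho\kappa$-Lipschitz as a function of $\tilde\sigma$, and $|z-\tilde z|\le\kappa^{1+o(1)}\Delta$. Therefore
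\begin{align*}
A\,\E\big[\tilde F(\tilde\Psi_1)-\tilde F(\tilde x)\big]&\le\kappa^{1+o(1)}\int_0^\tau\big(\kappa+(\tau-s)^{-1/2}\big)\Delta(s)J(s)\,ds\\
&\le\kappa^{-1/6+o(1)}\Delta(\tau)+\kappa^{8/3+o(1)}\int_0^\tau\Delta J .
\end{align*}
In the last line we split the integral at $\tau-s=\kappa^{-10/3}$. Adding the three contributions,
$$
\Delta(\tau)\le A\sup_{[0,\tau]}|\Lambda-\tilde\Lambda|\le\delta+\frac{\Delta(\tau)}2+\int_0^\tau\big(\kappa^{1+o(1)}+\kappa^{8/3+o(1)}J\big)\Delta .
$$
The coefficient in the last integral has total mass at most $\kappa^{7/6+o(1)}=o(\log A)$. By Gronwall's lemma, $\Delta(\tau')$ and $A|\Lambda-\tilde\Lambda|(\tau')$ are at most $A^{o(1)}\delta$, which is less than $\eta$. Hence $\tau'\ge\max(\tau_*,\tilde\tau_*)$, and both clocks are constant on $[\tau',\tau_b]$. With \eqref{eq:rough} and \eqref{eq:size} we conclude that
\begin{equation}\label{eq:stage1}
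\Delta(\tau_b)\le A^{o(1)}\delta,\qquad A\sup_{[0,\tau_b]}|\Lambda-\tilde\Lambda|\le A^{o(1)}\Xi\,\delta .
\end{equation}
For $j=1,2$, the integrals $A\int_0^{\tau_b}e^{j\theta}d\Lambda$ are of size $A^{o(1)}\Xi$. After an integration by parts, \eqref{eq:stage1} shows that they differ between the two solutions by at most $A^{o(1)}\Xi\delta$. Thus $e^{t_r}=A^{o(1)}\Xi$ and $|t_r-\tilde t_r|\le A^{o(1)}\delta$.

\medskip
{\it Step 3: the silent phase.} Let $\tau_b\le\tau\le\tau'':=\min(\tau_r^+,\tilde\tau_r^+)$, and let $\BB,\tilde\BB$ be the events of Lemma \ref{lem:silent} for $[\tau_b,\tau'']$. They depend only on $B$. Outside $\BB$ there is no spike in $(\tau_b,\tau]$, whatever the value of $V_0$. So
$$
r(\tau)=A\,\E\Big[\mathbf 1_{\BB\cup\tilde\BB}\sum_k\big(F(\Psi_k(\tau))-F(\Psi_k(\tau_b))\big)\Big],
$$
and likewise for $\tilde r$. Here $\tau$, $e^\theta$, $e^{\tilde\theta}$ and each fixed moment of $\nu$ and $\tilde\nu$ are at most $A^C$, and $F$ is $2$-Lipschitz. By \eqref{eq:dPsi} and H\"older's inequality, $|r-\tilde r|(\tau)$ is a negligible multiple of $\delta+\Delta(\tau)$. Inserting this and \eqref{eq:stage1} in \eqref{eq:thetar}, we find
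\begin{equation}\label{eq:stage2}
\Delta(\tau'')\le A^2\delta,\qquad\sup_{[\tau_b,\tau'']}|r-\tilde r|\le e^{-cR^2}\delta .
\end{equation}
At time $\tau''$ one clock exceeds its return time by $1$, and the other is within $1/A$ of it. Thus $\tau_r,\tilde\tau_r<\tau''$. Since $\tau_r=t_r+A\Lambda(\tau_b)+r(\tau_r)$ and $r'$ is negligible, we also have $|\tau_r-\tilde\tau_r|\le A^2\delta$.

Put $\gamma=A^{o(1)}/\Xi$, where the term $o(1)$ may change from line to line. By \eqref{eq:mw}, \eqref{eq:stage2} and an integration by parts, the numbers $\mu_r=m(\tau_r)+R$ and $w(\tau_r)-1$ are $O(\gamma)$, and they differ between the two solutions by at most $\gamma\delta$.

\medskip
{\it Step 4: the density at the return time.} The tail of $\mathcal G_{s,\tau_r}(x,\cdot)$ is $\Phi_{\mu(s,x),\omega(s)}$, with
$$
\mu(s,x)=\mu_r+e^{-t_r}\big(R+h(s)+e^{\theta(s)}x\big),\qquad\omega(s)=w(\tau_r)-e^{-2t_r}(1+\sigma(s)).
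$$
Let $\Gamma(s)=\Phi_{\mu(s,V_R),\omega(s)}-\Phi_{\mu(s,V_F),\omega(s)}$. By \eqref{eq:duhamel}, the tail of $Pp_I$ is
$$
\E\,\Phi_{\mu(0,V_0),\omega(0)}+\int_0^{\tau_b}\Gamma\,d\Lambda+\int_{\tau_b}^{\tau_r}\Gamma\,d\Lambda=:I_0+I_1+I_2 .
$$
For $s\le\tau_b$ and $x\le V_F$ the parameters lie in the range of \eqref{eq:gauss}. Couple the initial voltages so that $\E|V_0-\tilde V_0|\le\delta$. Since $\E|V_0+R|\le1$, we get $\|I_0-\tilde I_0\|\le\gamma\delta$. On $[0,\tau_b]$, \eqref{eq:gauss} also gives $\|\Gamma\|+\|\p_s\Gamma\|\le\gamma$ and $\|\Gamma-\tilde\Gamma\|\le\gamma\delta$. An integration by parts and \eqref{eq:stage1} then yield $\|I_1-\tilde I_1\|\le\gamma\delta$.

It remains to show that $I_2-\tilde I_2$ is a negligible multiple of $\delta$ in $L^1\cap L^\infty$. Say $a=\tilde\tau_r-\tau_r\ge0$. The part of $\tilde I_2$ over $[\tau_b,\tau_b+a]$ is of the required size. In the rest, we compare time $s$ for the first solution with time $s+a$ for the second. The clocks $\theta-t_r$ and $\tilde\theta(\cdot+a)-\tilde t_r$ differ by at most $A^C\delta$, and so do the means and the logarithms of the variances of the corresponding Gaussians. Hence
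$$
\|\Gamma(s)-\tilde\Gamma(s+a)\|_{L^1\cap L^\infty}\le A^C\delta\,\big(1+(\tau_r-s)^{-1/2}\big),
$$
and this is integrated against a negligible flux.

We are left with the integral of $\Gamma$ against the difference of the two fluxes. The primitive of that difference is a negligible multiple of $\delta$, by \eqref{eq:stage2}. So it suffices to bound $\int_{\tau_b}^{\tau_r}|\p_s\Gamma|\,ds$ by $A^C$ in $L^1\cap L^\infty$. We have $|\p_s\mu|\le C\kappa$, $|\p_s\omega|\le2$ and $\omega\ge c\min(1,\varsigma)$, where $\varsigma=\tau_r-s$. This gives the bound in $L^1$, and in $L^\infty$ for the part $\varsigma\ge\kappa^{-2}$. For $\varsigma\le\kappa^{-2}$ and $x\in\{V_R,V_F\}$, the mean is $x+O(\kappa\varsigma)$ and $\omega$ is comparable to $\varsigma$. Thus
$$
|\p_s\Phi_{\mu(s,x),\omega(s)}(v)|\le C\kappa\,\varsigma^{-1/2}+C|v-x|\,\varsigma^{-3/2}e^{-c(v-x)^2/\varsigma},
$$
whose integral in $\varsigma$ is bounded uniformly in $v$. The proposition follows.
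\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:main}}

{\it i)} Since $\Xi\ge A^{(1-\vartheta)^2}$, Proposition \ref{prop:contr} shows that $P$ is a contraction of $\Sigma$ with constant at most $\Xi^{-1/2}$. Let $p_*(0)$ be its fixed point. By uniqueness, the corresponding physical solution is periodic with period $T=t_r(p_*(0))$. By Lemma \ref{lem:burst}, all the spikes of the interval $[\tau_*,\tau_b]$ occur at the single physical time $\theta(\tau_*)$. The other spikes of the period number at most $\eta/A$, plus a negligible amount. In particular $T$ is the minimal period, and \eqref{eq:asym} follows from \eqref{eq:size} and \eqref{eq:return}.

\medskip
{\it ii)} If \eqref{eq:quiet} fails, there are arbitrarily large $t$ with
\begin{equation}\label{eq:trigger}
A\big(\NN(t+1)-\NN(t)\big)>(\log A)^8,\qquad e^{-t}\,\E|V_0+R|<1 .
\end{equation}
At $\tau_0=\tau(t+1)$ the queue is empty, and \eqref{eq:XQ} gives $X(\tau_0)\ge e^{-1}(\log A)^8\ge\kappa^{15}$. By Lemma \ref{lem:relax}, $p(t_0)\in\Sigma$ for some time $t_0$. Define $t_{j+1}=t_j+t_r(p(t_j))$, so that $p(t_j)=P^jp(t_0)$. By Proposition \ref{prop:contr}, both $\mathcal W_1(p(t_j),p_*(0))$ and $|t_{j+1}-t_j-T|$ are $O(\Xi^{-j/2})$. This proves \eqref{eq:attr}.

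\medskip
{\it iii)} Suppose that \eqref{eq:attr} holds. By continuous dependence on the datum, the solution has bursts of size close to $n$ at arbitrarily large times. So \eqref{eq:trigger} holds for some $t$ such that $t$ and $t+1$ are continuity points of $\NN$. It then holds for all admissible data that are $\mathcal W_1$-close to $p_I$, and these are attracted too.

Now assume \eqref{eq:basin}, and let $\tau=1/(1+\beta)$. Then $z(\tau)\le V_F+C$ and $\sigma(\tau)\ge2\tau$. For a suitable $C_0$,
$$
\NN(1)\ge\Lambda(\tau)\ge\E\,\Phi\Big(\frac{V_F-V_0+C}{\sqrt{2\tau}}\Big)\ge\E\,e^{-C_0(1+\beta)(1+(V_F-V_0)^2)} .
$$
At $\tau_0=\tau(1)$ we get $X\ge A\NN(1)/e\ge\max\{\kappa^{15},(\E|V_0+R|)^2\}$, and Lemma \ref{lem:relax} applies again. For a fixed datum, the left-hand side of \eqref{eq:basin} is at least $Ae^{-O(\kappa)}$, so the condition holds for large $A$.

\medskip
{\it iv)} Fix $A$ and $\beta$. Let $\mathcal K_d$ be the set of pairs $(p_I,N^0)$ with $p_I\in\Sigma$ and $0\le N^0\le1/A$ on $[-d,0]$. It is convex, and compact for the weak topology in $p_I$ and the weak-$*$ topology in $N^0$. Let $P_d(p_I,N^0)$ consist of the density and the history of the delayed solution at the time $t_r(p_I)$, which is the return time of the problem \emph{without} delay. By \eqref{eq:return} and Section 3, $t_r$ is weakly continuous on $\Sigma$.

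We claim that $P_d$ maps $\mathcal K_d$ into itself for small $d$. By compactness, it is enough to check this along a sequence $d\to0$ with data $p_I^d\to p_I$ weakly in $\Sigma$. By Section 3.1, $\theta_d$ converges to the physical clock $\theta$ of $p_I$. By \eqref{eq:thetar}, $\theta$ is strictly increasing near $\tau_r$, so $\tau_1:=\tau_d(t_r(p_I^d))\to\tau_r$. The functions $X,m,w$ depend continuously on the clock, and $\E|V_0+R|\le1$ on $\Sigma$. By the margins in Lemma \ref{lem:relax}, conditions \eqref{eq:H1} and \eqref{eq:H2} hold for $\theta_d$, with $\tau_0=\tau_b$, when $d$ is small. By Lemma \ref{lem:silent}, the final density lies in $\Sigma$, and $AM\le1/A$ on $[\tau_b,\tau_1]$.

For the history, differentiate \eqref{eq:delay}:
$$
AN(t)=AM(\tau_d(t))\,\big(1+AN(t-d)\big).
$$
By \eqref{eq:twobounds} and Lemma \ref{lem:apriori} ii) with its proof, $AM\le A^C$ at all times. So $N$ is bounded on bounded intervals, and $AN\le A^{C\rho/d}$ up to time $\rho$. For $t\ge\rho$ we have $\tau_d(t)\ge\tau_b$, and hence $AN(t)\le A^{-1}(1+AN(t-d))$ up to time $t_r$. Since $t_r\ge c\log A$ is much larger than $\rho$, iteration gives $AN\le1$ on $[t_r-d,t_r]$. This proves the claim.

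For fixed $d$, the map $P_d$ is continuous, by Lemma \ref{lem:cont} applied step by step in \eqref{eq:delay}. The Schauder--Tychonoff theorem gives a fixed point, that is, a periodic solution with bounded firing rate. As $d\to0$, any weak limit of the initial densities of these solutions is a fixed point of $P$, by Lemma \ref{lem:cont}. It is therefore $p_*(0)$. The convergence of the solutions and of their periods follows from Section 3. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We keep the functions $X,Y,w$. The relations \eqref{eq:dom} and \eqref{eq:XQ} require only $\beta\ge1$. We now put
$$
y=\frac z{\sqrt{1+\sigma}}=\frac{V_F+\beta X}{\sqrt w},
$$
and note that $y\ge5\beta/2$ whenever $X\ge25$. A time is called \emph{late} if it exceeds a bound that may depend on the solution. Recall that $\theta\to\infty$.

\medskip
{\it Step 1: the population keeps away from the threshold.} Let $\tau$ be a late time with $Q(\tau)=0$ and $y(\tau)\le\kappa$, so that $X(\tau)\le25$. Put $q=\kappa^{-2}$ and $\tau_-=\tau(\theta(\tau)+\log q)$. Then $X(\tau_-)\le25/q$, and $q^2w(\tau_-)\le C\kappa^{-2}$. By \eqref{eq:V} and \eqref{eq:dom},
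$$
q\big(V_{\tau_-}+\beta X(\tau_-)\big)\ge-C/\kappa
$$
with probability at least $1/2$. If the threshold is removed after $\tau_-$, the voltage at time $\tau$ is the sum of the left-hand side, of $-\beta X(\tau)$, and of an independent centered Gaussian with variance $w(\tau)-q^2w(\tau_-)$. When this sum exceeds $V_F$, there is a spike in $(\tau_-,\tau]$. With \eqref{eq:XQ} we obtain
$$
25\ge X(\tau)\ge qA\big(\Lambda(\tau)-\Lambda(\tau_-)\big)\ge\tfrac12\,qA\,\Phi(y_++C/\kappa)\ge c\,qA\,\Phi(y_+).
$$
Thus $y\ge y_0$ at all late times with $Q=0$, where $\Phi(y_0)=C\kappa^2/A$ and $\kappa/2<y_0<\kappa$.

While $Q>0$ the clock is constant, so $y'=(\beta-y/\sqrt w)/\sqrt w$. This is nonnegative for $0\le y\le\beta$, and $y_0<\kappa\le\beta$. Therefore $y\ge y_0$ at all late times. In particular $\beta X\ge\kappa/3$, and the lower bound of the theorem follows from \eqref{eq:XQ}.

\medskip
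{\it Step 2: counting the spikes.} Consider a late window of length $\beta^{-2}$, ending at $\tau$. A spike in this window requires that $V_F+W\ge z$ at some time in it. Given this, $V_F+W(\tau)\ge z(\tau)$ with probability at least $c$, since the drift is $O(\beta)$. The latter event has probability at most $\Phi(y(\tau)-1/\kappa)$, because $\sigma\to\infty$. By Lemma \ref{lem:apriori} iv), the increment of $A\Lambda$ over the window is at most $CA\,\Phi(y(\tau)-1/\kappa)$. This is at most $C\kappa^2$ by Step 1. If $X(\tau)\ge25$, it is at most $CAe^{-2\beta^2}\le\beta^{-2}/2$.

Let $t$ be late and $n_t=A(\NN(t+1)-\NN(t))$. Cover the interval $[\tau(t),\tau(t+1)]$, of length $1+n_t$, by consecutive windows. On these windows $\theta\le t+2$, so $X(\tau)\ge e^{-2}(\tau-\tau(t)-2)$. Thus $X\ge25$ after the first $200\beta^2$ windows, and
$$
n_t\le C\kappa^2\beta^2+\tfrac12(2+n_t).
$$
This gives the upper bound. \qed

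\begin{thebibliography}{99}

\bibitem{AB} D. J. Amit and N. Brunel, Model of global spontaneous activity and local structured activity during delay periods in the cerebral cortex, Cerebral Cortex 7 (1997), 237--252.

\bibitem{Bh} D. Bhattacharya, Global contraction and relaxation in inhibitory noisy integrate-and-fire networks, arXiv:2612.15302.

\bibitem{Br} N. Brunel, Dynamics of sparsely connected networks of excitatory and inhibitory spiking neurons, J. Comput. Neurosci. 8 (2000), 183--208.

\bibitem{BH} N. Brunel and V. Hakim, Fast global oscillations in networks of integrate-and-fire neurons with low firing rates, Neural Comput. 11 (1999), 1621--1671.

\bibitem{CCR} M. J. C\'aceres, J. A. Ca\~nizo and A. Ramos-Lora, On the asymptotic behavior of the NNLIF neuron model for general connectivity strength, Comm. Math. Phys. 406 (2025), 115.

\bibitem{CCP} M. J. C\'aceres, J. A. Carrillo and B. Perthame, Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states, J. Math. Neurosci. 1 (2011), 7.

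\bibitem{CGGS} J. A. Carrillo, M. d. M. Gonz\'alez, M. P. Gualdani and M. E. Schonbek, Classical solutions for a nonlinear Fokker-Planck equation arising in computational neuroscience, Comm. Partial Differential Equations 38 (2013), 385--409.

\bibitem{CPSS} J. A. Carrillo, B. Perthame, D. Salort and D. Smets, Qualitative properties of solutions for the noisy integrate and fire model in computational neuroscience, Nonlinearity 28 (2015), 3365--3388.

\bibitem{CR} J. A. Carrillo and P. Roux, Nonlinear partial differential equations in neuroscience: from modeling to mathematical theory, Math. Models Methods Appl. Sci. 35 (2025), 403--584.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e, Particle systems with a singular mean-field self-excitation. Application to neuronal networks, Stochastic Process. Appl. 125 (2015), 2451--2492.

\bibitem{DZ} X. Dou and Z. Zhou, Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness, arXiv:2206.06972.

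\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark, A McKean--Vlasov equation with positive feedback and blow-ups, Ann. Appl. Probab. 29 (2019), 2338--2373.

\bibitem{IRSS} K. Ikeda, P. Roux, D. Salort and D. Smets, Theoretical study of the emergence of periodic solutions for the inhibitory NNLIF neuron model with synaptic delay, Math. Neurosci. Appl. 2 (2022).

\bibitem{Le} H. R. Lerche, Boundary Crossing of Brownian Motion, Lecture Notes in Statistics 40, Springer, 1986.

\bibitem{PT} N. Papadopoulos and T. Taillefumier, Physical blowups via buffered time change in a mean-field neural network, arXiv:2508.15961.

\bibitem{RS} C. Rieutord and D. Salort, Asymptotic dynamics of inhibitory networks for the NNLIF model in the large-delay limit, arXiv:2606.17611.

\bibitem{ST} L. Sadun and T. Taillefumier, Global solutions with infinitely many blowups in a mean-field neural network, arXiv:2205.08035.

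\bibitem{TW} T. Taillefumier and P. Whitman, Characterization of blowups via time change in a mean-field neural network, preprint, 2022.

\end{thebibliography}

\end{document}
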